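\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\Pr{{\mathbb P}}
\renewcommand\phi{\varphi}
\newcommand\E{{\mathbb E}}
\newcommand\op{o_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\Po{\operatorname{Po}}
\newcommand\Hb{\overline H}

\begin{document}
\title{Subgraph percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a fixed graph $H$, join two copies of $H$ in $G(n,p)$ when they have at
least $\ell$ common vertices. Bollob\'as and Riordan found the threshold for a
giant component when $H$ is complete. They raised the problem for other graphs,
leaving it without a conjectured answer already for the $5$-cycle. We determine
the threshold function for every $H$ and every $\ell$: it is a rational power
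of $n$, given by a finite formula. When $H$ is connected and regular and
$\ell=|H|-1$, we also find the exact critical point and the asymptotic size of
the giant component. The critical point comes from a zero of an independence
polynomial; for the cycle $C_k$, $k\ge5$, it is $np^2=1/(1+2\cos(\pi/k))$.
\end{abstract}

\section{Copies sharing vertices}\label{sec_gen}

Fix a graph $H$ with $k$ vertices and at least one edge, and an integer
$1\le\ell\le k-1$. For a graph $G$, the vertices of $G^{H,\ell}$ are the
subgraphs of $G$ isomorphic to $H$, two of these being adjacent if they have at
least $\ell$ common vertices. When $G=G(n,p)$, we write $\nu$ for the expected
number of copies of $H$, and $L_i$ for the number of copies in the $i$th
largest component of $G^{H,\ell}$. We ask when $L_1$ is of order $\nu$.

For $H=K_k$ this is the clique percolation problem of Der\'enyi, Palla and
Vicsek~\cite{DPV}, solved by Bollob\'as and Riordan~\cite{BR}. In the last
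section of~\cite{BR} the problem is posed for general $H$, with $\ell=k-1$
singled out as the main case. Predictions are made there for complete
bipartite graphs, and the cases $\ell\le2$ are briefly discussed, but no
critical constant is proposed for any cycle of length at least five. The
prediction for $C_4$ was confirmed by Behrstock, Falgas-Ravry and
Susse~\cite{BFS}, who applied their result to random Coxeter groups; see
also~\cite{BCF}. We know of no other graph for which the critical point with
$\ell=k-1$ has been established. For the different model of graph bootstrap
percolation, a threshold theorem covering all $H$ was recently obtained by
Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and
Zhukovskii~\cite{KMNPPZ}.

Two things happen for general $H$ that do not happen for cliques. First,
different parts of a copy may become mobile at different powers of $n$. A
typical component can thus have polynomial size far below the threshold, and
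then even very unlikely moves are available somewhere in it. Second, moves in
distant parts of a copy commute, so that components are not locally tree-like.
Our first theorem deals with the former difficulty, and our second with the
latter.

We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. For a
subgraph $A$ of $F$, set
\[
 m(A,F)=\max_{A\subsetneq X\subseteq F}\frac{e(X)-e(A)}{v(X)-v(A)}.
\]
This is to be read as $\infty$ if $A$ is not induced, and as $0$ if $A=F$. Let
$m(H)=m(\emptyset,H)$, so that copies of $H$ first appear when $p$ is of order
$n^{-1/m(H)}$.

A {\em move} is a graph $M=H_0\cup H_1$ together with isomorphisms
$\iota_j:H\to H_j$, $j=0,1$, where $H_0$ and $H_1$ have at least $\ell$ common
vertices. We allow $H_0=H_1$. Up to isomorphism there are finitely many moves.
For a non-empty induced subgraph $B$ of $H$, write $B_j=\iota_j(B)$, and let
\[
 \beta(B)=\min\{m(B_0,M): M\text{ is a move with }B_0\ne B_1\}.
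\]
Thus $\beta(B)$ is the cost of displacing $B$. It is finite, as we see by
replacing one vertex of $B$ by a new vertex with the same neighbours. Call $B$
an {\em anchor} if $\beta(B)>m(B,H)$, and set
\begin{equation}\label{mstar}
 m^*=m^*(H,\ell)=\max\{\beta(B):B\text{ is an anchor}\}.
\end{equation}
If $B$ is the largest subgraph of $H$ with $e(B)/v(B)=m(H)$, then
$m(B,H)<m(H)$, while taking $X=B_0\cup B_1$ shows that $\beta(B)\ge m(H)$.
Hence anchors exist, and $m^*\ge m(H)$.

We write $f\ll g$ for $f=o(g)$, and $\op(1)$ for a quantity tending to $0$ in
probability; {\em whp} means with probability tending to $1$.

\begin{theorem}\label{th1}
Let $H$ be any graph with at least one edge, and let $1\le\ell<v(H)$.
\begin{enumerate}
\item[(i)] If $n^{-1/m(H)}\ll p\ll n^{-1/m^*}$, then $L_1/\nu=\op(1)$.
\item[(ii)] If $p\gg n^{-1/m^*}$, then $L_1/\nu=1+\op(1)$.
\end{enumerate}
\end{theorem}

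The moves with $H_0=H_1$ show that an anchor is invariant under all
automorphisms of $H$. In particular, a vertex-transitive graph is its own only
anchor. For $K_k$ we recover the value $m^*=(k+\ell-1)/2$ of~\cite{BR}, and for
$C_k$ we obtain $m^*=1+1/(k-\ell)$. Further examples are given in
Section~\ref{sec_var}.

Now suppose that $H$ is connected and $d$-regular. Partition its vertices into
{\em classes} $U_1,\ldots,U_r$, two vertices being in the same class if they
have the same neighbourhood, and let $s_i=|U_i|$. Let $\Hb$ be the graph on
$[r]$ obtained by contracting the classes. For $t\ge0$ set
\begin{equation}\label{fdef}
 w_i(t)=\sum_{c=1}^{s_i}\binom{s_i}{c}\frac{t^c}{c!},\qquad
 f_H(t)=\sum_I\prod_{i\in I}\frac{-w_i(t)}{1+w_i(t)},
\end{equation}
where $I$ runs over the independent sets of $\Hb$, including the empty set.
Let $t_H$ be the smallest positive zero of $f_H$; we shall see that there is
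one.

To describe the size of the giant component we define an infinite random graph
$\Gamma_t$. Start with a copy of $H$, the {\em root}. At each of the stages
$1,2,\ldots$, give every $d$-set of existing vertices that has not yet been
treated an independent $\Po(t)$ number of {\em children}. These are new
vertices, each joined to the $d$ vertices of the set, its {\em parents}. Let
$\sigma(t)=\sigma_H(t)$ be the probability that the root lies in an infinite
component of $\Gamma_t^{H,k-1}$.

\begin{theorem}\label{th2}
Let $H$ be connected and $d$-regular, let $\ell=k-1$, and suppose that
$np^d\to t\in(0,\infty)$. Then
\[
 L_1/\nu=\sigma(t)+\op(1)\qquad\text{and}\qquad L_2/\nu=\op(1).
\]
The function $\sigma$ is continuous, and $\sigma(t)>0$ if and only if $t>t_H$.
\end{theorem}

For $K_k$ we get $t_H=1/(k-1)$. For $K_{d,d}$ the equation $f_H=0$ reads
$w_1(t)=1$, as predicted in~\cite{BR}; when $d=2$ this gives the value
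$\sqrt6-2$ of~\cite{BFS}. If no two vertices of $H$ have the same
neighbourhood, then $t_H/(1+t_H)$ is the smallest positive zero of
$\sum_I(-z)^{|I|}$. This is exactly Shearer's threshold~\cite{Shearer} for the
Lov\'asz local lemma with dependency graph $H$.

\begin{corollary}
For $H=C_k$, $k\ge5$, and $\ell=k-1$, the giant component appears at
\[
 p=\bigl((1+2\cos(\pi/k))\,n\bigr)^{-1/2}.
\]
\end{corollary}
\begin{proof}
For $C_k$, the sum $\sum_I(-z)^{|I|}$ is the trace of the $k$th power of
$\left(\begin{smallmatrix}1&-z\\1&0\end{smallmatrix}\right)$. This is positive
for $0\le z\le1/4$, and equals $2z^{k/2}\cos k\theta$ when
$z=1/(4\cos^2\theta)$. The first zero has $\theta=\pi/(2k)$, and there
$z/(1-z)=1/(1+2\cos(\pi/k))$.
\end{proof}

We prove Theorem~\ref{th1} in the next two subsections, and Theorem~\ref{th2}
in Section~\ref{sec_reg}; the proofs are independent. The subcritical half of
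Theorem~\ref{th1} is short, since the anchor of a typical copy can never be
displaced. For the supercritical half we consider the subgraphs $B$ such that
two copies agreeing on $B$ are likely to be connected. The main point is that
these subgraphs are closed under intersection. It follows that a minimal one
is either empty or impossible to displace.

\subsection{The subcritical case}\label{ss_sub}

Let $\alpha=1/m^*$, and for a graph $X$ let $\delta(X)=v(X)-\alpha e(X)$. Then
\[
 \delta(X\cup Y)+\delta(X\cap Y)=\delta(X)+\delta(Y).
\]
For $A\subseteq F$, write $A\le F$ if $\delta(X)\ge\delta(A)$ whenever
$A\subsetneq X\subseteq F$, and $A<F$ if all these inequalities are strict.
These conditions say that $m(A,F)\le m^*$ and $m(A,F)<m^*$, respectively. This
formalism is familiar from the theory of zero-one laws; see Shelah and
Spencer~\cite{SS} and Baldwin and Shelah~\cite{BS}. The identity above gives
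the following standard facts.
\begin{enumerate}
\item[(S1)] If $A\le F$ and $X\subseteq F$, then $\delta(A\cap X)\le\delta(X)$,
and $A\cap X\le X$.
\item[(S2)] The relation $\le$ is transitive. If $A,D\le F$, then $A\cap D\le F$.
\item[(S3)] If $F\cap F'\le F'$, then $F\le F\cup F'$.
\end{enumerate}

As in~\cite[Section 1.3]{BR}, we work with a connection probability. Fix two
vertex-disjoint copies of $H$ in $K_n$, add their edges to $G(n,p)$, and let
$\pi(p)$ be the probability that they are then in the same component. If
$p\gg n^{-1/m(H)}$, the expected number of pairs of intersecting copies is
$o(\nu^2)$. So the number $N$ of copies satisfies $N/\nu\to1$ in mean square,
and
\begin{equation}\label{twopt}
 \E\sum_iL_i^2=(\pi(p)+o(1))\nu^2.
\end{equation}
Since $L_1^2\le\sum_iL_i^2\le NL_1\le N^2$, it suffices to show that
$\pi(p)\to0$ in case (i) and $\pi(p)\to1$ in case (ii).

\begin{proof}[Proof of Theorem~\ref{th1}(i)]
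We may assume that $m^*>m(H)$. Let $p=\eps n^{-\alpha}$ with $\eps\to0$, and
let $B$ be an anchor with $\beta(B)=m^*$. Let $R$ be the union of the two fixed
copies, and $B^*$ the image of $B$ in the first. Since $B<H$ and $\emptyset<H$,
we have $B^*<R$.

We claim that whp $G(n,p)\cup R$ has no subgraph $X\supsetneq B^*$ with
$v(X)\le2k$ and $\delta(X)\le\delta(B^*)$. Such an $X$ is not contained in $R$.
If it has $v$ vertices and $e$ edges outside $R$, then
$v-\alpha e=\delta(X)-\delta(X\cap R)\le0$, and so $e\ge1$. The expected number
of such subgraphs is therefore a sum of boundedly many terms
$O(n^vp^e)=O(\eps)$, proving the claim.

Suppose that there is no such $X$. Let $H_0$ be a copy in which the image of
$B$ is $B^*$, and let $H_1$ be adjacent to $H_0$. Then $M=H_0\cup H_1$ is a move
with $m(B^*,M)<m^*=\beta(B)$, so the image of $B$ in $H_1$ is again $B^*$. Thus
every copy in the component of the first fixed copy contains $B^*$, and the
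second fixed copy is not in this component.
\end{proof}

\subsection{The supercritical case}\label{ss_sup}

A {\em placement} of a graph $F$ is an injection $V(F)\to[n]$. We need the
following standard extension lemma.

\begin{lemma}\label{ext}
Let $A\le F$ and $p=\omega n^{-\alpha}$. Fix a placement of $A$ and a bounded
set of other vertices. Consider the event that the placement extends to $F$,
avoiding these vertices, so that all edges of $F$ outside $A$ are mapped into
$G(n,p)$. This event holds whp if $\omega\to\infty$, and has probability
bounded away from $0$ if $\omega>0$ is constant.
\end{lemma}
\begin{proof}
Let $Z$ count the extensions. Classifying pairs of extensions by their
intersection gives
\[
 \frac{\operatorname{Var}Z}{(\E Z)^2}
 =O\Bigl(\sum_Xn^{\delta(A)-\delta(X)}\omega^{e(A)-e(X)}\Bigr),
\]
where $A\subseteq X\subseteq F$ and $e(X)>e(A)$. Now use
$\Pr(Z>0)\ge(\E Z)^2/\E Z^2$.
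\end{proof}

Let $F$ be a graph with a distinguished copy of $H$. Placements $\phi,\psi$ of
$F$ are {\em linked in $G$} if the two images of the distinguished copy are in
the same component of $(G\cup\phi(F)\cup\psi(F))^{H,\ell}$. Call $A$
{\em binding in $F$} if $A\le F$ and, for every $p\gg n^{-\alpha}$, any two given
placements of $F$ that agree on $V(A)$ are whp linked in $G(n,p)$.

The convergence here is uniform in the placements, since they can overlap in
only finitely many ways. If $p\gg n^{-\alpha}$, then $G(n,p)$ contains the union
of any fixed number of independent random graphs of density $\gg n^{-\alpha}$.
We may therefore apply the definition, a bounded number of times, to
placements that have themselves been found using Lemma~\ref{ext}. In
particular, to prove that some $A\le F$ is binding it is enough to consider
placements whose images are disjoint outside $A$, since Lemma~\ref{ext}
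provides a third placement that is disjoint from two given ones outside $A$.
Note also that if $A$ is binding and $A\subseteq A'\le F$, then $A'$ is binding.

\begin{lemma}\label{inter}
If $A$ and $D$ are binding in $F$, then so is $A\cap D$.
\end{lemma}

Let us first see that this lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{th1}(ii)]
The graph $H$ is binding in itself. Let $B$ be a minimal binding subgraph of
$H$. If $B=\emptyset$ then $\pi(p)\to1$, as required, so suppose not.

As $B\le H$, the graph $B$ is induced and $m(B,H)\le m^*$. Hence
$\beta(B)\le m^*$, whether or not $B$ is an anchor. So there is a move $M$ with
$B_0\le M$ and $B_0\ne B_1$. Among the graphs $D$ with
$B_1\subseteq D\subseteq M$ that minimize $\delta(D)$, choose a minimal one.
Then $D\le M$. Moreover $B_0\not\subseteq D$. Otherwise
$\delta(D)\ge\delta(B_0)=\delta(B_1)$, so $D=B_1$ by minimality, which gives
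$B_0=B_1$.

Distinguish $H_0$ in $M$. Since $B$ is binding in $H$, the graph $B_0$ is
binding in $M$. So is $D$, since $D\supseteq B_1$ and the copies $H_0$ and $H_1$
are equal or adjacent. By Lemma~\ref{inter}, $B_0\cap D$ is binding in $M$.

Let $B'=\iota_0^{-1}(B_0\cap D)$. This is a proper subgraph of $B$, and
$B'\le H$. Let $x,y$ be placements of $H$ agreeing on $B'$. By
Lemma~\ref{ext}, whp their restrictions to $B$ extend to placements $\phi,\psi$
of $M$ all of whose edges are present. These agree on $B_0\cap D$, so whp they
are linked. Since $B$ is binding, whp $x$ is linked to $\phi\iota_0$ and $y$ to
$\psi\iota_0$. Thus $B'$ is binding in $H$, contradicting the choice of $B$.
\end{proof}

The main step in the proof of Lemma~\ref{inter} is the following special case.
We join two placements by a chain whose consecutive members agree alternately
on $A$ and on $D$. Since $pn^\alpha$ may grow arbitrarily slowly, we use chains
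of logarithmic length, too long for a union bound over their links. We
therefore choose the chain from a distribution that avoids the failing links
but is still {\em vertex-spread}, in the terminology of Pham, Sah, Sawhney and
Simkin~\cite{PSSS}.

\begin{lemma}\label{chain}
If $A$ and $D$ are binding in $F$ and $K=A\cap D$ satisfies $K<F$, then $K$ is
binding in $F$.
\end{lemma}
\begin{proof}
Let $\phi,\psi$ agree on $K$ and be otherwise disjoint. Let $G'$ and $G''$ be
independent copies of $G(n,p)$, where $p=\omega n^{-\alpha}$ and
$\omega\to\infty$. It suffices to show that whp $\phi$ and $\psi$ are linked in
$G'\cup G''$. Below, $C$ denotes a constant depending only on $F$ and $\alpha$,
which may change from line to line.

Let $\Omega$ be the set of placements of $F$ agreeing with $\phi$ on $K$. For
$\chi,\chi'\in\Omega$, a {\em bridge} from $\chi$ to $\chi'$ is a placement that
agrees with $\chi$ on $A$, agrees with $\chi'$ on $D$, and is linked in $G'$ to
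both. Write $\chi\to\chi'$ if there are at least $\frac12n^{v(F)-v(A\cup D)}$
bridges. If $\chi$ and $\chi'$ are disjoint outside $K$, then each candidate is
whp a bridge, so whp $\chi\to\chi'$ by Markov's inequality. Call $\chi$
{\em typical} if there are at least $0.9|\Omega|$ placements $\chi'$ with both
$\chi\to\chi'$ and $\chi'\to\chi$. Two more applications of Markov's inequality
show that whp $\phi$, $\psi$ and at least $0.9|\Omega|$ members of $\Omega$ are
typical. Fix a $G'$ for which this holds.

Let $h=4\lceil\log n\rceil$, $\chi_0=\phi$ and $\chi_h=\psi$. Choose
$\chi_4,\chi_8,\ldots,\chi_{h-4}$ independently and uniformly from the typical
placements. Next choose each $\chi_{4j+2}$ uniformly subject to
$\chi_{4j}\to\chi_{4j+2}\to\chi_{4j+4}$; there are at least $0.8|\Omega|$
possibilities. Finally, choose each $\chi_{2j+1}$ uniformly from the bridges
from $\chi_{2j}$ to $\chi_{2j+2}$.

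Form a graph $P$ from copies $F_0,\ldots,F_h$ of $F$ by gluing $F_{2j+1}$ to
$F_{2j}$ along $A$ and to $F_{2j+2}$ along $D$. Every $F_i$ contains $K$, and
each other vertex lies in one copy or in two consecutive copies. So $P-V(K)$
has bounded degrees. By (S2) and (S3), $F_i\le P$ for all $i$. Let
$R=F_0\cup F_h$ and $E=E(P)\setminus E(R)$.

The $\chi_i$ together define a random map $\Phi:V(P)\to[n]$, which is fixed on
$R$. Each of our choices was uniform on at least half of all the maps into
$[n]$ from the set of vertices then being placed. Hence any $v$ given vertices
outside $R$ have $v$ given images with probability at most $(2/n)^v$. It
follows that $\Phi$ fails to be injective with probability $O(h^2/n)$. From now
on we condition $\Phi$ to be injective, and replace the bound $(2/n)^v$ by
$(4/n)^v$.

Let $Z=p^{-|E|}\,\Pr(\Phi(E)\subseteq E(G'')\mid G'')$. If $Z>0$, then $\phi$
and $\psi$ are linked in $G'\cup G''$. As $\E Z=1$, it is enough to prove that
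$\E Z^2\le1+o(1)$. With $\Phi'$ an independent copy of $\Phi$, we have
\begin{equation}\label{sec}
 \E Z^2=\E\, p^{-|\Phi(E)\cap\Phi'(E)|}
 \le1+\sum_{\emptyset\ne S\subseteq E}p^{-|S|}\,
 \Pr\bigl(\Phi(S)\subseteq\Phi'(E)\bigr).
\end{equation}

Given $S$, let $X$ consist of $R$ together with the edges of $S$ and their
ends. Let $s=|S|$ and $v=v(X)-v(R)\le2s$, and let $q$ be the number of
components of $X-V(K)$ that do not meet $R$. There are at most $C^sh^q$ sets
$S$ with given $s$ and $q$: choose one vertex in each of these $q$ components,
and grow $X-V(K)$ from these vertices and from $R$ in the bounded-degree graph
$P-V(K)$. In the same way, $X$ has at most $C^sh^q$ embeddings into $P$ that
fix $R$. If $\Phi(S)\subseteq\Phi'(E)$, then $\Phi'^{-1}\Phi$ is such an
embedding. Conditioning on $\Phi'$, we see that the term of \eqref{sec}
corresponding to $S$ is at most
\begin{equation}\label{term}
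 C^sh^q(4/n)^vp^{-s}\le(16C/\omega)^sh^q\,n^{\delta(R)-\delta(X)}.
\end{equation}

Since $K<F$, there is an $\eta>0$ such that $\delta(Y)\ge\delta(K)+\eta$
whenever $K\subsetneq Y\subseteq F$. By (S1), the same holds whenever
$K\subsetneq Y\subseteq P$. Now $\delta(X)-\delta(K)$ is a sum of
contributions from the components of $X-V(K)$, each component being counted
with its edges to $K$, and each contribution is at least $\eta$. As
$F_0\le P$, the components meeting $F_0$ contribute at least
$\delta(F)-\delta(K)$ in total, and so do those meeting $F_h$. If no component
meets both, it follows that $\delta(X)\ge\delta(R)+\eta q$. If some component
meets both, then $\delta(X)\ge\delta(R)+\eta q-v(F)$. In this case
$s\ge h-1\ge\log n$, so the extra factor $n^{v(F)}$ in \eqref{term} is at most
$C^s$. Altogether,
\[
 \E Z^2\le1+\sum_{s\ge1}\sum_{q\ge0}(C/\omega)^s(h^2n^{-\eta})^q=1+o(1).\qedhere
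\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inter}]
Let $K=A\cap D$, so $K\le F$ by (S2). Suppose first that $A\cup D\le F$. Given
placements $\phi,\psi$ that agree on $K$ and are otherwise disjoint,
Lemma~\ref{ext} provides a placement, with all its edges present, that agrees
with $\phi$ on $A$ and with $\psi$ on $D$. This is whp linked to both, so $K$
is binding. We call this the {\em easy case}.

In general, let $T$ be maximal subject to $K\subseteq T\subseteq F$ and
$\delta(T)=\delta(K)$. Then $T<F$. Since $K\le F$, (S1) gives
$\delta(A\cap T)=\delta(K)$. Hence $\delta(A\cup T)=\delta(A)$, and so
$A\cup T\le F$. The same holds with $D$ in place of $A$. Thus $A\cup T$ and
$D\cup T$ are binding, and by Lemma~\ref{chain} so is their intersection $T$.

The easy case now shows that $A\cap T$ and $D\cap T$ are binding. Their
intersection is $K$, and their union $Y$ has $\delta(Y)=\delta(K)$, so
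$Y\le F$. By the easy case once more, $K$ is binding.
\end{proof}

\section{Regular graphs}\label{sec_reg}

Throughout this section $H$ is connected and $d$-regular, and $\ell=k-1$. Note
that $\Hb$ is connected and $r\ge2$. By regularity, the neighbourhood of one
vertex of $\Hb$ is never contained in that of another.

We first describe the component of the root of $\Gamma_t$ by words in partially
commuting letters. This component is not a branching process, but we shall
find a branching process inside it whose critical point is as close as we like
to that given by the first moment. We then pass from $\Gamma_t$ to $G(n,p)$ by
sprinkling.

\subsection{Routes and words}

A set $W$ of vertices of $\Gamma_t$ is {\em closed} if it contains the root and
the parents of all its other members. A vertex outside a closed set $W$ can be
joined within $W$ only to its parents. An {\em exploration} starts from the
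vertex set $W$ of the root, and repeatedly {\em tests} an untested $d$-subset of
$W$, adding its children to $W$. However the sets are chosen in the light of
the past, the numbers of children found are independent $\Po(t)$ variables. We
number the children of each set $1,2,\ldots$.

A {\em position} $x$ is a list of vertex sets $x(1),\ldots,x(r)$ with
$|x(i)|=s_i$, such that $x(i)$ is completely joined to $x(j)$ whenever
$ij\in E(\Hb)$. We do not require the sets to be disjoint. Let $S_i(x)$ be the
union of the $x(j)$ over the neighbours $j$ of $i$. A {\em step of type $i$}
changes $x(i)$, and nothing else, to produce a different position. Its
{\em base} is $S_i(x)$, and it {\em brings in} the vertices added to $x(i)$. A
{\em route} is a sequence of steps starting at $x_0=(U_1,\ldots,U_r)$, and its
{\em word} is the sequence of their types.

Two words over $[r]$ are {\em equivalent} if one can be turned into the other
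by repeatedly interchanging consecutive letters that are distinct and not
adjacent in $\Hb$. The corresponding steps can be interchanged too, so
equivalent words lead to the same final positions. Order the places of a word
by the transitive closure $\prec$ of the relation `$h<j$, and the letters in
places $h$ and $j$ are equal or adjacent'. Two words are equivalent exactly
when these lettered partial orders are isomorphic; these are the heaps of
Viennot~\cite{Viennot}.

A word, or a route with that word, is {\em reduced} if between any two
occurrences of a letter there is a neighbour of that letter. If two steps of
type $i$ have no step of the same or a neighbouring type between them, we can
merge or cancel them. So any route can be replaced by a reduced route with the
same end and no additional vertices.

\begin{lemma}\label{fresh}
Let $x_0,\ldots,x_q$ be a reduced route in $\Gamma_t$, with word
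$i_1\cdots i_q$.
\begin{enumerate}
\item[(a)] The vertices brought in by a step are children of its base, and
have not appeared earlier in the route. Different steps have different bases,
and each $x_j$ induces a copy of $H$.
\item[(b)] The vertices brought in by the steps $h\prec j$ are exactly the
non-root vertices among the base of step $j$ and its ancestors. From $\Gamma_t$
and this base alone one can recover these steps, their order $\prec$, their
types $i_h$ and the sets $x_h(i_h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that the first assertion holds before step $j$, and let $W$ be the
set of vertices used so far. Then $W$ is closed. Each vertex of $W$ has a
well-defined type, and is present for an interval of time. Every edge inside
$W$ joins vertices of adjacent types that were once present together. In
particular $x_{j-1}$ induces a copy of $H$, and the base $S$ of step $j$ is a
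$d$-set.

Let $i=i_j$, and let step $j$ bring in $v$, so $v$ is joined to all of $S$. If
$v\notin W$, then $v$ is a child of $S$. Suppose that $v\in W$. Its type is
adjacent to every neighbour of $i$, and so equals $i$. Thus $v$ was removed by
an earlier step $h$ of type $i$. Some step between $h$ and $j$ has a type
adjacent to $i$, and the last such step brought in a vertex $u\in S$. But $u$
and $v$ were never present together, so they are not adjacent, a
contradiction.

Bases of steps of different types involve different sets of types. For two
steps of the same type, the later base contains a vertex brought in between
them. This proves (a).

(b) Every non-root vertex in the base of step $j$ was brought in by a step
$h\prec j$. Conversely, suppose that $j$ covers $h$ in the order $\prec$. As the
word is reduced, $i_h$ and $i_j$ are adjacent, and no step between $h$ and $j$
has type $i_h$. Hence $x_h(i_h)$ is exactly the part of type $i_h$ of the base
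of $j$. Iterating these two observations gives the first assertion.

The steps are recovered by grouping these vertices according to their sets of
parents, and their order is that of ancestry. The type of a step is determined
by the types in its base, so the types are recovered inductively. Finally,
$x_h(i_h)$ can be read from the base of any step $h'\preceq j$ covering $h$.
\end{proof}

The statements about the base of step $j$ use only the first $j-1$ steps and
the fact that $i_1\cdots i_j$ is reduced. They therefore apply also when we
test this base and find no children.

Suppose that $x$ is an induced copy of $H$ in any graph, and that $y$ is
adjacent to $x$. Then $V(y)=V(x)-u+v$ for some $u\ne v$. Counting edges shows
that $y-v=x-u$, and then regularity shows that the neighbours of $v$ in $y$ are
those of $u$ in $x$. So $y$ is reached from $x$ by a step. Conversely, a step of
a reduced route can be carried out one vertex at a time. Thus the component of
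the root consists precisely of the copies induced by the ends of reduced
routes.

Give the word $u=i_1\cdots i_q$ the weight $w(u)=\prod_jw_{i_j}(t)$. If $u$ is
reduced, then
\begin{equation}\label{mean}
 \E(\text{number of routes with word }u)=w(u).
\end{equation}
Indeed, a route is specified by a list of instructions, saying at each step
which current vertices to keep and which numbered children of the base to
take. A fixed list tests distinct sets, so its probability of success is a
product. Summing over the lists, a step of type $i$ contributes the factor
$\sum_{c\ge1}\binom{s_i}{c}\E\binom{\Po(t)}{c}=w_i(t)$.

\subsection{The subcritical case}

Let $a_q(t)$ be the total weight of the equivalence classes of reduced words of
length $q$, with $a_0=1$. By \eqref{mean}, the expected number of positions
reached by reduced routes of length $q$ is at most $a_q(t)$.

We use the following identity of Cartier and Foata~\cite{CF}. As formal power
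series in commuting variables $z_1,\ldots,z_r$,
\begin{equation}\label{cf}
 \Bigl(\sum_{[i_1\cdots i_q]}z_{i_1}\cdots z_{i_q}\Bigr)
 \Bigl(\sum_I\prod_{i\in I}(-z_i)\Bigr)=1,
\end{equation}
where the first sum is over all equivalence classes of words, and the second
over the independent sets of $\Hb$. The substitution in the next proof also
appears in the growth series of graph products of groups~\cite{Chiswell}.

\begin{lemma}\label{series}
The function $f_H$ has a smallest positive zero $t_H$. As $q\to\infty$, we have
$a_q(t)\to0$ if $t<t_H$, and $a_q(t)\to\infty$ if $t>t_H$.
\end{lemma}
\begin{proof}
Every class of words arises in exactly one way from a reduced class by
replacing each letter by a positive power of itself. (To invert this, group
together the occurrences of a letter that are not separated by a neighbour.)
With $z_i=w_i/(1+w_i)$ we have $z_i+z_i^2+\cdots=w_i$, so the first sum in
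\eqref{cf} equals $A(t)=\sum_qa_q(t)$. Hence $A(t)f_H(t)=1$ whenever
$A(t)<\infty$.

Since $a_{q+q'}\le a_qa_{q'}$, we have $A(t)<\infty$ if and only if $a_q(t)<1$
for some $q$. The set of such $t$ is therefore an interval $[0,t^*)$ with
$t^*>0$. Words alternating between two adjacent letters show that
$t^*<\infty$. Now $f_H>0$ on this interval, and $A(t)\to A(t^*)=\infty$ as
$t\uparrow t^*$. So $f_H(t^*)=0$ and $t^*=t_H$. Finally, for $t>t_H$ we have
$a_q(t)\ge(t/t_H)^qa_q(t_H)\ge(t/t_H)^q$.
\end{proof}

Explore $\Gamma_t$ in {\em rounds}, as follows. At the start of a round, call a
position {\em available} if it is the end of a route using only vertices
already found. In the round, test all untested sets $S_i(x)$ with $x$
available. Let $\mathcal I$ be the event that the component of the root is
infinite. If some round finds no vertex then, by Lemma~\ref{fresh}, no reduced
route leaves the finite set already found. So on $\mathcal I$ every round finds
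a vertex.

\begin{lemma}\label{die}
If the sequence $(a_q(t))$ is bounded, then $\sigma(t)=0$.
\end{lemma}
\begin{proof}
Let $Y_g$ be the number of tests in round $g$. Given the past, this round finds
no vertex with probability $e^{-tY_g}$. Hence $Y_g\to\infty$ almost surely on
$\mathcal I$. If $\sigma(t)>0$, then Fatou's lemma gives $\E Y_g\to\infty$.

By Lemma~\ref{fresh}(b), if two steps of a reduced route have the same type,
then the vertices brought in by the first are ancestors of those brought in by
the second, and so are found in an earlier round. A position available in round
$g$ is therefore the end of a reduced route of length at most $rg$. Thus
$\E(Y_1+\cdots+Y_g)\le r\sum_{q\le rg}a_q(t)=O(g)$, a contradiction.
\end{proof}

\subsection{The supercritical case}

Set $\kappa(t)=r^{-2}\Pr(\Po(t)\ge k)^{6r}$.

\begin{lemma}\label{live}
Suppose that $\kappa(t)a_q(t)>1$ for some $q\ge1$. Then $\sigma(t)>0$, and
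$\sigma$ is left-continuous at $t$. Moreover, as $\Lambda\to\infty$, there is an
exploration with at most $\Lambda^2$ tests which, with probability at least
$\sigma(t)-o(1)$, finds routes to $\Lambda$ vertex-disjoint copies of $H$.
\end{lemma}
\begin{proof}
Choose $t'<t$ with $\kappa(t')a_q(t')>1$. Give the non-root vertices of
$\Gamma_t$ independent uniform labels in $(0,t)$, revealed when the vertices
are found. For $\tau<t$, deleting the vertices with labels above $\tau$ and all
their descendants leaves a copy of $\Gamma_\tau$.

The idea is to surround words of length $q$ by walks in $\Hb$. These force
each step after such a word to depend on all steps in it, so that different
routes cannot interact again.

Choose one word from each class of reduced words of length $q$. Among these
there is a family $\mathcal U$, with a common first letter and a common last
letter, whose weight at $t'$ is at least $a_q(t')/r^2$. Fix a letter $i$. Choose
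walks $u'$ and $u''$ in $\Hb$, each with at most $3r$ letters and each
containing every letter, with the following ends. The walk $u'$ runs from a
neighbour of $i$ to a neighbour of the common first letter. The walk $u''$ runs
from a neighbour of the common last letter to $i$. Call the words $u'uu''$,
$u\in\mathcal U$, {\em blocks}. They have a common length $b$, and are pairwise
inequivalent.

Append any sequence of blocks to a reduced word ending in $i$. Each letter of
$u'$ and $u''$ is adjacent in $\Hb$ to the letters immediately before and after
it, and both walks contain every letter. It follows that the resulting word is
reduced. It also follows that, in the order $\prec$, each place in a block is
above the place immediately preceding the block, and is below or equal to the
last place of the block.

Suppose that an exploration has found a reduced route $\rho$ whose last step
has type $i$, and has not tested any set containing a vertex brought in by
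that step. An {\em individual of generation $g$} is a route extending $\rho$ by
$g$ blocks, subject to two restrictions: the new steps bring in only vertices
with labels at most $t'$, and each step of type $j$ in $u'$ or $u''$ brings in
the first $s_j$ such children of its base. The {\em offspring} of an individual
are the individuals extending it by one block. We search for them by following
all possible instructions, testing bases as needed.

We claim that different searches use different sets, none of them previously
tested. Let $S$ be a base used in the search for the offspring of an individual
$\xi$ of generation $g$. By Lemma~\ref{fresh}(b), $S$ contains a vertex brought
in by the last step of $\rho$, or a descendant of one, so $S$ had not been tested
at the outset. By the same lemma, $S$ determines the steps below it that are
not in $\rho$. These include all steps in the $g$ blocks of $\xi$, and fewer
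than $b$ others. As each block lies entirely below the next, $S$ determines $g$
and the class of each of these $g$ blocks. It therefore determines the blocks
themselves, and the choice made at each of their steps. So $S$ determines
$\xi$, proving the claim.

Each search thus follows the same rules from the final position of its
individual, using only fresh Poisson variables. Hence the searches are
independent and identically distributed, and the individuals form a
Galton--Watson process. The argument for \eqref{mean} shows that a search makes
a finite expected number of tests, and that the mean number of offspring is at
least $\kappa(t')a_q(t')>1$. So the process survives with positive probability.
Note that $u''$ replaces every vertex of the position, so offspring of
different individuals end in vertex-disjoint copies.

Return to the exploration in rounds. If there is a set $S_i(x)$ to be tested in
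round $g$, select one by a fixed rule, together with a reduced route to $x$
through vertices already found. The word of this route remains reduced when
$i$ is appended. Otherwise $S_i(x)$ would be the base of one of its steps, and
would already have been tested. Let $\mathcal E_g$ be the event that $S_i(x)$ has
at least $s_i$ children and that, with $\rho$ obtained by bringing in the first
$s_i$ of them, the process above survives.

Whenever there is a set to be tested, the probability of $\mathcal E_g$ given
the first $g-1$ rounds is at least some constant $\theta>0$. In particular
$\sigma(t)\ge\theta$. The events $\mathcal E_g$ are determined by the whole
sequence of rounds, so by L\'evy's zero-one law,
$\mathcal I=\bigcup_g\mathcal E_g$ up to a null set.

On $\mathcal E_g$ we reach infinitely many copies within a closed set in which
only finitely many labels exceed $t'$. Hence the component of the root is
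infinite in $\Gamma_\tau$ for some $\tau<t$. This proves left-continuity.

Finally, given $\eps>0$, choose $g_0$ such that
$\Pr(\bigcup_{g\le g_0}\mathcal E_g)\ge\sigma(t)-\eps$. Perform $g_0$ rounds, and
then run each of the corresponding branching processes for $\Lambda^{3/2}$
tests. With probability $1-o(1)$ this takes at most $\Lambda^2$ tests in all. By
the law of large numbers, except with probability $o(1)$, each process that
survives yields at least $\Lambda$ individuals with offspring, and hence
$\Lambda$ disjoint copies.
\end{proof}

We can now prove the assertions about $\sigma$ in Theorem~\ref{th2}. By
Lemmas~\ref{series}, \ref{die} and~\ref{live}, $\sigma$ vanishes below $t_H$ and
is positive above $t_H$. Whenever $\sigma(t)>0$, Lemma~\ref{die} shows that
Lemma~\ref{live} applies. So $\sigma$ is left-continuous everywhere, and in
particular $\sigma(t_H)=0$.

Let $\sigma_m(t)$ be the probability that the component of the root contains at
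least $m$ copies. We can find all neighbours of a copy $x$ in this component by
testing the $r$ sets $S_i(x)$, so this event is decided by at most $rm$ tests.
Hence $\sigma_m$ is continuous. As $\sigma=\inf_m\sigma_m$ and $\sigma$ is
increasing, $\sigma$ is also right-continuous.

\subsection{The giant component}

Since $\sigma$ is continuous, and $L_1$ and $L_1+L_2$ cannot decrease when edges
are added, we may assume that $np^d=t$ exactly. We can explore $G(n,p)$ from a
given copy of $H$ as we did $\Gamma_t$. To test $S\subseteq W$, we find the
common neighbours of $S$ outside $W$, add them to $W$, and reveal all edges
inside the enlarged set.

\begin{lemma}\label{couple}
Add one copy of $H$, or two disjoint copies, to $G(n,p)$. An exploration from
these copies with $(\log n)^{O(1)}$ tests can be coupled with the same
exploration of $\Gamma_t$, grown from the same copies, so that whp the graphs
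revealed are identical.
\end{lemma}
\begin{proof}
Whp the initial vertices span no additional edges. Suppose that the coupling
has succeeded so far, and that we test $S$. Given the past, the neighbourhoods
in $W$ of the vertices outside $W$ are independent, each being conditioned not
to contain a tested set. Edges outside $W$ are unconditioned.

The neighbourhood of an outside vertex contains $S$ with probability at most
$p^d$, by Harris's inequality. It equals $S$ with probability at least
$p^d(1-p)^{|W|}$, since this event implies the condition. So, up to an error
$O(|W|p)$ in total variation, the test finds $\Po(t)$ vertices, which are joined
to $S$ but neither to each other nor to the rest of $W$. Whp $|W|$ remains
$(\log n)^{O(1)}$, so the errors sum to $o(1)$.
\end{proof}

Let $e=e(H)=kd/2$, and note that $\nu=\Theta(n^{k/2})$. Set
$\Lambda=\lceil(\log n)^{2e+3}\rceil$, and call a copy of $H$ {\em wide} if its
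component contains $\Lambda$ vertex-disjoint copies.

\begin{lemma}\label{sprinkle}
Fix $0<t_0<t$ and $\eps>0$, let $np_0^d=t_0$, and couple $G(n,p_0)\subseteq
G(n,p)$ in the usual way. Then whp all but at most $2\eps n^{k/2}$ of the wide
copies of $G(n,p_0)$ lie in a single component of $G(n,p)^{H,k-1}$.
\end{lemma}

We postpone the proof, and first complete that of the theorem.

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $N_m$ be the number of copies in components of size at least $m$, where $m$
is fixed. By Lemma~\ref{couple}, $\E N_m=(\sigma_m(t)+o(1))\nu$. Intersecting
pairs of copies contribute $o(\nu^2)$ to the second moment, so the same lemma,
with two copies, gives $\E N_m^2=(\sigma_m(t)^2+o(1))\nu^2$. Thus
$N_m/\nu=\sigma_m(t)+\op(1)$. Since $L_1+L_2\le N_m+2m$, letting $m\to\infty$
gives
\begin{equation}\label{upper}
 (L_1+L_2)/\nu\le\sigma(t)+\op(1).
\end{equation}
This completes the proof when $t\le t_H$.

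For $t>t_H$, let $N^*$ be the number of wide copies. By Lemmas~\ref{live}
and~\ref{couple}, $\E N^*\ge(\sigma(t)-o(1))\nu$. Also $N^*\le N_m$ for large
$n$, and $\E(N_m-N^*)\le(\sigma_m(t)-\sigma(t)+o(1))\nu$. Hence
$N^*/\nu=\sigma(t)+\op(1)$. Applying this at $t_0\in(t_H,t)$ and using
Lemma~\ref{sprinkle}, we obtain
\[
 L_1/\nu\ge(t_0/t)^{k/2}\sigma(t_0)-\op(1).
\]
Now let $t_0\uparrow t$ and compare with \eqref{upper}.
\end{proof}

It remains to join up the wide copies. The scheme of sprinkling in many rounds,
so as to halve the number of components repeatedly, is taken from~\cite{BR}.

\begin{proof}[Proof of Lemma~\ref{sprinkle}]
Take $V(H)=[k]$, and let $d^+(i)$ be the number of neighbours $j>i$ of $i$. For
every $U\subseteq[k]$,
\begin{equation}\label{deg}
 e(H[U])+\sum_{i\in U}d^+(i)\le d|U|,
\end{equation}
as we see by counting each edge of $H[U]$ at its larger end. For each copy $y$
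in $G_0=G(n,p_0)$, fix an isomorphism $i\mapsto y_i$ from $H$. For two copies
$y,y'$, let $D(y,y')$ be the sum of $d^+(i)$ over the set
$U=\{i:y_i\in V(y')\}$.

The expected number of ordered pairs $(y,y')$ with a given $U$ is
$O(n^{k-|U|}p_0^{-e(H[U])})$. By \eqref{deg} and Markov's inequality, whp
\begin{equation}\label{pairs}
 \sum_{y,y'}p_0^{-D(y,y')}\le n^k\log n.
\end{equation}
Since $e(H[U])\le d|U|/2$, the expected number of intersecting pairs is
$O(n^{k-1/2})$. Hence whp no vertex lies in more than $n^{k/2-1/5}$ copies. Fix
a $G_0$ with these two properties.

Let $\gamma=(\log n)^{-2}$, and sprinkle an independent copy of
$G(n,\gamma p_0)$. Let $x$ be a copy in $G_0$, and let $\mathcal Y$ be a family
of at least $\eps n^{k/2}$ copies in $G_0$, each disjoint from $x$. Let $Z$ count
the $y\in\mathcal Y$ for which all $e$ edges $y_ix_j$, with $ij\in E(H)$ and
$i<j$, are sprinkled. For such a $y$, each list
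$(y_1,\ldots,y_i,x_{i+1},\ldots,x_k)$ forms a copy of $H$, so $x$ and $y$ are
joined. The edge sets required for $y$ and for $y'$ have at most
$D(y,y')\le e$ edges in common. By \eqref{pairs},
\[
 \Pr(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}
 \ge\frac{|\mathcal Y|^2}{\gamma^{-e}n^k\log n}
 \ge\frac{\eps^2}{(\log n)^{2e+1}}.
\]
Suppose that we have $\Lambda$ disjoint copies $x$, all disjoint from the
members of $\mathcal Y$. Their events $Z>0$ depend on disjoint sets of edges, so
the probability that none holds is at most $\exp(-\eps^2(\log n)^2)$.

Now sprinkle $\lceil k\log_2n\rceil+1$ times independently. The total density
added is $o(p_0)$, so we may keep the resulting graph inside $G(n,p)$. Before
each round, partition the wide copies of $G_0$ according to their current
components; there are at most $n^k$ parts. Suppose that every part omits more
than $2\eps n^{k/2}$ wide copies. Each part contains $\Lambda$ disjoint copies,
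and these meet only $o(n^{k/2})$ copies of $G_0$. So the estimate above applies
with $\mathcal Y$ outside the part. With probability $1-o(1/n)$, every part is
then joined to another in this round, and the number of parts is at least
halved. This cannot happen in every round, which proves the lemma.
\end{proof}

\section{Variants}\label{sec_var}

We finish by applying the results of Section~\ref{sec_gen} to two further
questions from~\cite{BR}.

\subsection{Unbalanced complete bipartite graphs}

Let $H=K_{a,b}$ with $a<b$, and let $\ell=a+b-1$. A heuristic argument
in~\cite{BR} suggests a threshold of order $n^{-(b+1)/(ab+b)}$. This is correct
when $2\le a\le b-2$, but not when $b=a+1$.

\begin{corollary}
If $2\le a\le b-2$, then $m^*=(ab+b)/(b+1)$. If $b=a+1$, then $m^*=a$.
\end{corollary}
\begin{proof}
Let $A$ and $A'$ be the sides of sizes $a$ and $b$. By invariance under
automorphisms, the only possible anchors are $A$, $A'$ and $H$. Replacing a
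vertex of $A'$ shows that $\beta(B)\le\max\{m(B,H),a\}$ if $B\supseteq A'$, so
any such anchor has $\beta(B)\le a$. Also, $H$ is an anchor with $\beta(H)=a$.
It remains to consider $A$, for which $m(A,H)=a$.

If $b=a+1$, we may drop a vertex of $A'$ and join a new vertex to the other $a$,
which then form the small side. So $\beta(A)\le a$, and $A$ is not an anchor.

Let $2\le a\le b-2$. Replacing a vertex of $A$ gives
$\beta(A)\le(ab+b)/(b+1)$. Conversely, in a move with $A_0\ne A_1$, let
$j=|A_1\setminus A_0|$ and $i=|A_1\cap A_0'|$, so $1\le j\le a$ and
$0\le i\le j$. The two copies share at most $(a-j)(b-i)+ij$ edges, so
$e(M)-ab\ge jb+i(a-2j)$. The right-hand side is linear in $i$. It equals $jb$
for $i=0$ and $j(a+b-2j)$ for $i=j$, and both values are at least $b$. As $M$
has at most $b+1$ vertices outside $A_0$, we get $\beta(A)=(ab+b)/(b+1)>a$.
\end{proof}

\subsection{Cliques joined by edges}

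The proof of Theorem~\ref{th1} did not use the particular form of the moves.
It applies to any adjacency defined by a finite list of graphs
$M\supseteq H_0\cup H_1$, symmetric in $H_0$ and $H_1$, provided that $m^*$ is
finite. Here we always allow all isomorphisms $\iota_0,\iota_1$ and include the
moves $M=H_0=H_1$, and the bound $2k$ in Subsection~\ref{ss_sub} becomes the
largest order of a move.

For example, call two copies of $K_k$ adjacent if they are disjoint and at
least $\ell$ edges run between them. Bollob\'as and Riordan~\cite{BR} found a
sharp threshold when $\ell<k/2$, and asked whether their result extends. Its
exponent does extend, but its sharpness does not.

\begin{theorem}
Let $k\ge3$ and $1\le\ell\le k^2$, and set $\alpha=2k/(k(k-1)+2\ell)$. For
cliques joined by $\ell$ edges, the conclusions of Theorem~\ref{th1} hold with
$m^*=1/\alpha$. If $k/2<\ell\le k$, then for every $c>0$ there is a $\theta>0$
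such that, for $p=cn^{-\alpha}$ and large $n$, we have
$\Pr(L_1\ge\theta\nu)\ge\theta$.
\end{theorem}
\begin{proof}
The only anchor is $K_k$, and taking $X=M$ shows that
$\beta(K_k)\ge(k-1)/2+\ell/k=1/\alpha$. If the $\ell$ edges are spread as evenly
as possible over the vertices of $H_1$, then any $j$ of these vertices receive
on average at most $\ell/k+(k-j)/k$ of them. Since
$(j-1)/2+(k-j)/k\le(k-1)/2$, equality holds.

Now let $k/2<\ell\le k$. Let $J$ consist of a $K_k$ and an {\em apex} joined to
$\ell$ of its vertices. Any $j<k$ vertices of the clique span, together with
the apex, at most $j(j+1)/2\le j/\alpha$ edges, and $e(J)=k/\alpha$. So the apex
$u$ satisfies $\{u\}\le J$. Also $\eta=1-\alpha k/2>0$, and every subgraph of
$K_k$ with at least two vertices has $\delta\ge1+\eta$.

Fix an integer $h\ge1/\eta$. Let $P$ be a chain $Q_0,\ldots,Q_{h+1}$ of
$k$-cliques in which consecutive cliques share one vertex, a {\em joint}, and
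other pairs are disjoint. Let $R=Q_0\cup Q_{h+1}$. For $R\subseteq X\subseteq P$,
\[
 \delta(X)-\delta(R)=\sum_{i=1}^h\delta(X\cap Q_i)-\#\{\text{joints in }X\}.
\]
If $X$ contains all $h+1$ joints, this is at least $h\eta-1\ge0$. Otherwise, fix
a missing joint, and charge each joint in $X$ to the clique containing it on the
side nearer the missing joint. These cliques are distinct, and each contributes
at least $1$ to the sum. Hence $R\le P$.

Attach a new copy of $J$ by its apex at every joint, obtaining $P'$. By (S2)
and (S3), $R\le P'$. The clique of each copy of $J$ is adjacent to both cliques
at its joint, so $Q_0$ and $Q_{h+1}$ are connected in $P'$. By
Lemma~\ref{ext}, $\pi(p)$ is bounded away from $0$, and the result follows from
\eqref{twopt}.
\end{proof}

Thus, for general rules of adjacency, there need not be a positive critical
constant. For copies sharing vertices, outside the cases covered by
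Theorem~\ref{th2} and by~\cite{BR}, we have determined only the order of
magnitude of the threshold. It remains open to decide for which other pairs
$(H,\ell)$ the threshold is sharp, and to find the constant when it is.

\end{document}
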